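# Center-stable manifolds of partially normally hyperbolic sets in Banach spaces: a proof from one inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of D. Chen's theorem on the existence and $C^1$ smoothness of center-stable manifolds near an approximately invariant set of a correspondence in a Banach space. We measure the distance from a point to a graph along the unstable cone, and show that one truncated backward step contracts it. Existence, the capture of nearby orbits and smoothness all follow from this inequality. The two cases of the original theorem merge, and its angle conditions are relaxed. One alternative in the original statement lacks a compatibility hypothesis, as we show by an example.

## 1. Introduction

### 1.1. Motivation

Let $K$ be a nearly invariant, partially hyperbolic set that lies in a submanifold $\Sigma$ tangent to its center direction. One wants locally invariant manifolds near $K$, although $\Sigma$ itself need not be invariant. The closest earlier results are the following.

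1. Chow, Liu and Yi [CLY00] treated flows in $\mathbb R^n$. Bonatti and Crovisier [BC16] treated diffeomorphisms, using a graph transform followed by a cut-off.
2. Bates, Lu and Zeng [BLZ08] treated approximately invariant, normally hyperbolic manifolds in Banach spaces.
3. McGehee and Sander [MS96] replaced maps by relations, and Chaperon [Cha08] described relations by generating maps.
4. Chen [Che19] combined these settings. His main theorem is [Che19, Theorem I], and Theorem II there is its smoothness complement.

We reprove these two theorems. We know of no other proof in this generality; the recent work [Mac26] concerns smooth maps in finite dimensions.

### 1.2. An informal overview of the proof

We keep the truncated graph transform of [BC16, Che19] and change three things.

* **The cut-off is an average of bump functions at many scales.** This is the classical logarithmic cut-off. It changes slopes by an arbitrarily small amount. Chen's two cases, which allow for the cut-off through a wider cone or through a flatter generating map, become one.
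* **Distance to a graph is measured along the unstable cone.** A related metric on graphs is used by Martens and Palmisano [MP17]. Our version is stable under small errors, so both of Chen's expansion hypotheses are handled in one step, without iterating the correspondence.
* **Smoothness is tested on parallelograms.** We apply the same inequality to the fourth vertex of a parallelogram with three vertices on the manifold. No second graph transform for derivatives is needed. For a finite-dimensional argument using tangent cones, see [BB13].

We also define the preimage of a graph without reference to a chart, which replaces Chen's gluing estimate by a uniqueness statement. The only outside tools are the contraction principle and the Lipschitz and $C^1$ inverse function theorems.

### 1.3. Structure of the paper

Section 2 states the results and compares them with [Che19]. Section 3 contains one geometric lemma. Sections 4 and 5 prove existence and smoothness. Section 6 derives versions of the invariant and trichotomy cases. Higher smoothness and the applications in [Che19] are not discussed.

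**Notations.** $Y(R)$ is the open ball of radius $R$ about $0$ in a normed space $Y$. When two points are compared, $\Delta$ denotes the difference of a quantity at these points.

## 2. Approximate partial normal hyperbolicity: statements

### 2.1. Set-up

**(I) Submanifold.** Let $X$ be a real Banach space, $\Sigma$ a topological manifold, and $\phi:\Sigma\to X$ a continuous map. Let $K\subset\Sigma$ and $u:K\to K$, and write $m^+=u(m)$. Let $U_m(R)$ be the component of $m$ in $\{p:|\phi p-\phi m|<R\}$.

**(II) Splittings.** For $p\in\Sigma$, let $\Pi^c_p,\Pi^s_p,\Pi^u_p$ be projections with sum $\mathrm{id}$ and ranges $X^\kappa_p$. For $m\in K$, let $\widehat\Pi^\kappa_m$ be a second such triple, with ranges $\widehat X^\kappa_m$. The space $\widehat X^{cs}_m=\widehat X^c_m\oplus\widehat X^s_m$ carries the maximum norm.

**(III) Bundles.** Let $N$ be the set of $z=(p,z^s,z^u)$ with $z^s\in X^s_p$ and $z^u\in X^u_p$. Put $z^c=\phi p$ and $\Phi z=z^c+z^s+z^u$. Let $B=\{z^u=0\}$, so that $\Sigma\subset B\subset N$. We write $z=(b,z^u)$ and say that $z$ lies over $b\in B$. A *section* $h$ assigns to $b=(p,z^s)$ a vector $h(b)\in X^u_p$.

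Let $\ell(p,q)\in[0,\infty]$ be the infimum of the lengths of $\phi\circ\gamma$ over paths $\gamma$ from $p$ to $q$. The horizontal and vertical distances between two points of $N$ are
$$d=\max\{\ell(p_1,p_2),|\Delta z^s|\},\qquad v=|\Delta z^u|.$$
Lipschitz constants of sections refer to $d$ and $v$. Put
$$t(z)=d(z,K),\qquad N_m(R)=\{z:d(z,m)<R,\ |z^u|<R\},\qquad B_m(R)=B\cap N_m(R).$$

**(IV) Correspondence.** Let $H$ be a subset of $X\times X$, regarded as a multivalued map.

Fix $M\ge1$, $\delta,\varepsilon,r>0$ and $\eta\ge0$. We assume the following for every $m\in K$.

**(H1)** The map $\phi$ embeds $U=U_m(4\varepsilon)$, the set $\Pi^c_m(\phi U-\phi m)$ contains $X^c_m(3\varepsilon)$, and
$$|(\mathrm{id}-\Pi^c_m)(\phi p-\phi q)|\le\delta|\phi p-\phi q|\qquad(p,q\in U).$$

**(H2)** $\|\Pi^\kappa_m\|\le M$, $\ \|\widehat\Pi^\kappa_m-\Pi^\kappa_m\|\le\delta$, and $\|\Pi^\kappa_p-\Pi^\kappa_q\|\le(\delta/\varepsilon)|\phi p-\phi q|$ on $U$.

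**(A1) Generating map.** There is a map
$$(F_m,G_m):\widehat X^{cs}_m(3\varepsilon)\times\widehat X^u_{m^+}(3\varepsilon)\to\widehat X^{cs}_{m^+}\times\widehat X^u_m$$
with $|F_m(0,0)|,|G_m(0,0)|\le\eta$. For $x,y,x',y'$ of norm less than $3\varepsilon$, the relation $\phi m^++x'+y'\in H(\phi m+x+y)$ is equivalent to
$$x'=F_m(x,y'),\qquad y=G_m(x,y').\tag{2.1}$$

**(A2) Cone conditions.** There are functions $a,\alpha,\beta,\beta',\lambda_u,\lambda_{cs}:K\to[0,M]$ such that any two solutions of (2.1) satisfy

* (A) if $|\Delta x|\le a(m)|\Delta y|$, then $|\Delta x'|\le\alpha(m)|\Delta y'|$ and $|\Delta y|\le\lambda_u(m)|\Delta y'|$;
* (B) if $|\Delta y'|\le\beta(m)|\Delta x'|$, then $|\Delta y|\le\beta'(m)|\Delta x|$ and $|\Delta x'|\le\lambda_{cs}(m)|\Delta x|$.

Moreover,
$$\sup a\beta'<1,\qquad\sup\alpha(m)\beta'(m^+)<1,\qquad\inf\{\beta(m)-\beta'(m^+)\}>0.$$

**(A3) Almost uniform continuity.** If $m_1\in K$ and $d(m,m_1)<2r$, then $d(m^+,m_1^+)<\varepsilon$, and each of $a,\beta'$ differs by at most $\delta$ at $m$ and $m_1$.

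Put
$$\vartheta(m)=\max\Big\{1,\ \frac{1-a(m^+)\beta'(m^+)}{1-\alpha(m)\beta'(m^+)}\Big\}.$$
The remaining conditions are assumed only when named.

**(S0)** $\sup\lambda_u\vartheta<1$.

**(S1)** $\sup\lambda_{cs}\lambda_u\vartheta<1$.

**(A4)** $\Sigma$ and $p\mapsto\Pi^\kappa_p$ are $C^1$. For each $R\le r/4$ there is a $C^1$ function $\psi_R:B\to[0,1]$ that equals $1$ on $\{t<R\}$, vanishes on $\{t\ge4R\}$, and is $(M/R)$-Lipschitz on each $B_m(r)$. Any fixed ratio would serve in place of $4$.

### 2.2. Main results: dichotomy case

**Theorem I (existence).** *Assume (S0). There are $\delta_*,c_*\in(0,1)$ and $C>0$, depending only on $M$ and the margins in the strict inequalities of (A2) and (S0), with the following property. Suppose that*
$$\max\{\delta,\ r/\varepsilon,\ \sigma/r,\ \eta/\sigma\}\le\delta_*,$$
*and put $\varepsilon_0=c_*\sigma$. Then there is a section $h$ over $B$ with $|h|<\sigma$ whose graph $W$ over $\{|z^s|<\sigma\}$ has these properties.*

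1. *(Orbits.) Let $m_j\in K$ and $z_j\in N$ for $j\ge0$. Suppose that $d(z_j,m_j)<\varepsilon_0$, $|z_j^u|<\sigma$, $d(z_{j+1},m_j^+)<\varepsilon$ and $\Phi z_{j+1}\in H(\Phi z_j)$. Then all $z_j$ lie in $W$. If $\eta=0$, then $K\subset W$.*
2. *(Local invariance and induced map.) If $z\in W$ lies over the open set $B_m(\varepsilon_0)$, then exactly one $z'\in W$ over $B_{m^+}(\varepsilon)$ satisfies $\Phi z'\in H(\Phi z)$. It lies over $B_{m^+}(\sigma)$.*
3. *(Slope.) Any two points of $W$ over $B_m(\varepsilon_0)$ satisfy*
$$|\Pi^u_m\Delta z^u|\le(\beta'(m)+C\delta)\max\{|\Pi^c_m\Delta z^c|,|\Pi^s_m\Delta z^s|\}.$$

In the following results the constants also depend on the margins in the added hypotheses.

**Theorem II (smoothness).** *Assume in addition (S1), and that all $F_m,G_m$ are $C^1$.*

1. *Under (A4), $h$ can be chosen $C^1$, so that $W$ is a $C^1$ immersed submanifold near $K$.*
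2. *Suppose that $\eta=0$ and $\partial_xG_m(0,0)=0$ for all $m$. Then, even without (A4), $T_mW=\widehat X^{cs}_m$ in Whitney's sense. That is, near $m$ the set $W$ is the graph of a map $k$ from a ball of $\widehat X^{cs}_m$ to $\widehat X^u_m$, with $|k(x_1)-k(x_2)|=o(|x_1-x_2|)$ as $x_1,x_2\to0$.*

**Remark 2.1 (comparison with [Che19]).**

(a) Our $\Sigma,K,u$ are Chen's $\widehat\Sigma,\widehat K,\widehat u$. As in his proofs, almost uniform continuity keeps nearby points on the same sheet, and bump functions are available at all small scales.

Under his hypotheses, take $4\varepsilon=\epsilon_*$ small and $\xi_1,\xi_2\le\varepsilon/4$. Then (H1), (H2) and (A3) hold with $\delta=O(\chi(\epsilon_*)+\epsilon_*)$ and all small $r$. For the covering in (H1), note that the lift of a ray of $X^c_m(3\varepsilon)$ cannot leave $U_m(4\varepsilon)$. We may then take his $\sigma=\varrho$ and $\eta_*$ to be $o(\epsilon_*)$. His neighborhoods $\{p\in U_m(R),|z^s|<R\}$ lie between $B_m(R)$ and $B_m(2R)$, by Section 3. So his conclusions follow after halving $\varepsilon_0$ and $\varepsilon$.

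(b) His alternative $(\bullet1)$ is our case $a=0$. Our angle and spectral conditions follow from his in both of his Cases (1) and (2). Neither his factor $\varsigma_0$ nor his flatness condition (iv′) is needed.

(c) His alternative $(\bullet2)$ is (A) with $a=\alpha$, and he takes $\vartheta=1$. His proof composes the cone conditions along orbits, which tacitly requires
$$\alpha(m)\le\alpha(m^+).\tag{2.2}$$
This holds, for example, when $\alpha$ is constant. Under (2.2), the choice $a=\min\{\alpha,1/(2\beta')\}$ satisfies (A2) and (A3). Since he assumes $\alpha(m)\beta'(m^+)<1/2$, it gives $a(m^+)\ge\alpha(m)$, hence $\vartheta=1$.

**Example 2.2.** Without a compatibility hypothesis, alternative $(\bullet2)$ is false. Let $X=\mathbb R^2$, let $\Sigma$ be the first axis, and let $u$ exchange two points $m_0,m_1$. With $q=\sqrt{4/5}$, put
$$(F_{m_0},G_{m_0})=(y',\,qy'),\qquad(F_{m_1},G_{m_1})=(0,\,x/5+qy').$$
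The printed hypotheses hold with $\alpha(m_0)=1$, $\alpha(m_1)=1/4$, $\beta=1/2$, $\beta'=1/5$, $\lambda_u=0.95$, $\lambda_{cs}=1$ and $\varsigma_0=2$. But every point $m_0+(0,y)$ with $y$ small has period two, and no graph over $\Sigma$ contains all these orbits.

### 2.3. Corollaries: invariant and trichotomy cases

**Corollary III (invariant case).** *Let $\eta=0$, assume (S1) instead of (S0), and fix $\zeta>0$. Then Theorems I and II hold, provided the orbits in Theorem I(1) also satisfy $|z_j^u|<\varepsilon_0$ and*
$$(t(z_j)+|z_j^u|)\prod_{i<j}\big(\lambda_u(m_i)\vartheta(m_i)+\zeta\big)\longrightarrow0.$$

In [Che19, Theorem III] the manifold is constructed for $K=\Sigma$, and the case $K\ne\Sigma$ is left open.

**Corollary IV (trichotomy case).** *Let $u$ be bijective. Suppose that Theorem I applies to $(H,u)$, and also to $(H^{-1},u^{-1})$ with the stable and unstable directions exchanged. Mark the data of the second application by bars, and assume $\sup\beta'\bar\beta'<1$.*

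*Then $W^c=W\cap\overline W$ is a graph over $\Sigma$, with slope at most $\max\{\beta'(m),\bar\beta'(m)\}+C\delta$ in $N_m(\varepsilon_0)$. The successor and predecessor of each point of $W^c\cap N_m(\varepsilon_0)$ lie in $W^c$. If Theorem II(1) applies in both directions, then $W^c$ is $C^1$.*

## 3. Preliminaries

The *linear coordinates* at $m\in K$ of a point $z\in N_m(2\varepsilon)$ are the vectors $x\in\widehat X^{cs}_m$ and $y\in\widehat X^u_m$ with $\Phi z=\phi m+x+y$.

**Lemma 3.1.** *Let $\delta$ and $r/\varepsilon$ be small.*

*(a) Any two points of $N_m(2\varepsilon)$ satisfy*
$$|\Delta x|=d+O(\delta)(d+v),\qquad|\Delta y|=v+O(\delta)(d+v).\tag{3.1}$$
*The linear coordinates form a chart whose image contains the ball of radius $\varepsilon/2$. It is a $C^1$ chart on that ball if $\Sigma$ and the projections are $C^1$.*

*(b) Let $R\le r$. The graph of an $O(1)$-Lipschitz section $h$ over $B_m(R)$ with $|h(m)|\le R$ contains a graph $y=k(x)$ over $\widehat X^{cs}_m(R/2)$. The Lipschitz bound increases by $O(\delta)$, and $|k(0)|=O(|h(m)|)$. The same holds with the two kinds of graph exchanged.*

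*Proof.* By (H1), the map $p\mapsto\Pi^c_m(\phi p-\phi m)$ has a continuous inverse $\pi$ on $X^c_m(3\varepsilon)$, and $\phi\circ\pi-\mathrm{id}$ is $O(\delta)$-Lipschitz. Lifting segments by $\pi$ gives $\ell(p,q)=(1+O(\delta))|\phi p-\phi q|$ on $U_m(2\varepsilon)$. Also, $\ell(p,m)<R$ implies $p\in U_m(R)$.

For $\kappa=s,u$ we have $\Delta z^\kappa=\Pi^\kappa_{p_1}\Delta z^\kappa+(\Pi^\kappa_{p_1}-\Pi^\kappa_{p_2})z_2^\kappa$. Hence (H1) and (H2) give
$$\Delta z^\kappa=\Pi^\kappa_m\Delta z^\kappa+O(\delta)(d+v),\qquad\kappa=c,s,u,\tag{3.2}$$
and likewise with $\widehat\Pi^\kappa_m$. Summing over $\kappa$ and projecting proves (3.1).

For $x=x^c+x^s$ and $y$ of norm less than $\varepsilon$, set
$$\tau(x,y)=(p,\Pi^s_px^s,\Pi^u_py),\qquad p=\pi(\Pi^c_mx^c).$$
A projection maps the range of a nearby projection isomorphically onto its own range. So $\tau$ is a fiber-preserving bijection onto a set between $N_m(\varepsilon/2)$ and $N_m(2\varepsilon)$.

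Let $\Theta(x,y)$ be the linear coordinates of $\tau(x,y)$. Then $\Theta(0)=0$, and $\Theta-\mathrm{id}$ is $O(\delta)$-Lipschitz by (H1) and (H2). By the inverse function theorem the same is true of $\Theta^{-1}$ on the ball of radius $\varepsilon/2$, and $\Theta^{-1}$ is $C^1$ when $\Theta$ is. This proves (a).

In the coordinates $\tau$, sections are ordinary graphs. Let $k$ be $O(1)$-Lipschitz on a ball of radius $R$, with $|k(0)|=O(R)$. The first component of $\Theta^{\pm1}(x,k(x))$ differs from $x$ by an $O(\delta)$-Lipschitz map of size $O(\delta)R$. Its image therefore contains the ball of radius $(1-O(\delta))R$. Together with (3.1), this proves (b). ∎

## 4. Existence of the manifold: proof of Theorem I

### 4.1. Preparation

**Choice of constants.** For small $\theta>0$, put $\mu=\beta'+2\theta$ and
$$n_m(d,v)=\min\Big\{v,\ \frac{v-\mu(m)d}{1-a(m)\mu(m)}\Big\},\qquad\lambda(m)=\frac{\lambda_u(m)}{n_{m^+}(\alpha(m),1)}.$$
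Thus $n_m=v$ on the cone $d\le a(m)v$, and $n_m$ is smaller outside it. As $\theta\to0$, we have $\lambda\to\lambda_u\vartheta$ uniformly. Fix $\theta$ so that
$$\mu(m^+)\le\beta(m),\qquad a\mu\le1-\theta,\qquad\alpha(m)\mu(m^+)\le1-\theta.$$
We also require $\lambda\le1-\theta$ under (S0), and $\lambda\lambda_{cs}\le1-\theta$ under (S1).

All implied constants below depend only on $M$ and $\theta$, and finitely many occur. We next choose a large integer $J$, then $c_*\ll4^{-J}$, and finally $\delta_*\ll c_*$. With $\sigma_0=4^{-J}\sigma$ and $\rho=\sqrt{\sigma r}$, this gives
$$\eta\ll\varepsilon_0\ll\sigma_0\ll\sigma\ll\rho\ll r\ll\varepsilon,\qquad\delta\le1/J.$$
We use three terms.

* A point is *near* $m$ if it lies in $N_m(O(\sigma))$.
* A point $z$ is *low* if $|z^u|=O(t(z)+\sigma_0)$.
* A section $h$ over $\{t<\rho\}$ is *tame* if, for every $m\in K$, it is $(\mu(m)-\theta)$-Lipschitz on $B_m(\rho)$ and $|h(m)|=O(\sigma_0)$. The points of its graph are low.

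**Distance to a graph.** Write $n_m(z,w)=n_m(d(z,w),v(z,w))$. For $z$ near $m$, define
$$D_m(z,h)=\sup\{n_m(z,w):w\in\operatorname{Graph}h\text{ over }B_m(\rho)\}.$$
Since $n_m$ is $O(1)$-Lipschitz, so is $D_m$, both in $z$ and in $h$ for the supremum norm.

**Lemma 4.1.** *Let $h$ be tame and let $z=(b,z^u)$ be near $m$.*

*(a) We have $|z^u-h(b)|\le D_m(z,h)=O(|z^u-h(b)|)$. Every $w$ in the supremum with $n_m(z,w)\ge0$ satisfies $d(z,w)+v(z,w)=O(D_m(z,h))$.*

*(b) If $z$ is also near $m_1\in K$, then $D_{m_1}(z,h)\le(1+O(\delta))D_m(z,h)$.*

*Proof.* Taking $w=(b,h(b))$ gives the lower bound. If $n_m(z,w)\ge0$, then
$$\mu(m)d\le v\le|z^u-h(b)|+(\mu(m)-\theta)d.$$
So $d\le|z^u-h(b)|/\theta$, which proves (a). Part (b) follows from (a), because (A3) gives $n_{m_1}-n_m=O(\delta)(d+v)$. ∎

**The cut-off.** Let $\psi_R=\min\{1,\max\{0,2-t/R\}\}$, or take $\psi_R$ from (A4) when that is assumed. Put
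$$R_j=4^{-j}\sigma,\qquad\psi=\frac1J\sum_{j=1}^J\psi_{R_j},\qquad\Psi(b,z^u)=(b,\psi(b)z^u).$$
Then $\psi=1$ on $\{t<\sigma_0\}$ and $\psi=0$ on $\{t\ge\sigma\}$.

**Lemma 4.2.** *If $z_1,z_2$ are low points over $B_m(\rho)$, then $|(\Psi z_i)^u|=O(\sigma/J)$ and*
$$v(\Psi z_1,\Psi z_2)\le v(z_1,z_2)+O(1/J)\,d(z_1,z_2).$$

*Proof.* If $\psi_{R_j}(b)\ne0$, then $t(b)+\sigma_0\le5R_j$. Summing over $j$ gives the first bound.

For the second, let $t_1=t(z_1)\le t(z_2)$. The left side is at most $v(z_1,z_2)+|\Delta\psi|\,|z_1^u|$. Only indices with $4R_j>t_1$ contribute to $\Delta\psi$. For these indices the numbers $(t_1+\sigma_0)/R_j$ form a geometric progression bounded by $5$. Hence $(t_1+\sigma_0)|\Delta\psi|=O(1/J)\,d(z_1,z_2)$. ∎

### 4.2. The graph transform

Write $z\to z'$ if $\Phi z'\in H(\Phi z)$ and, for some $m\in K$, we have $z\in N_m(r)$ and $z'\in N_{m^+}(\varepsilon)$. By (A3), for *every* $m$ with $z\in N_m(r)$ we then have $z'\in N_{m^+}(2\varepsilon)$. So (2.1) holds in the linear coordinates at $m$ and $m^+$.

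Apply (A) with $\Delta x=0$ and (B) with $\Delta y'=0$. This gives
$$|x'|\le\eta+M|x|+M|y'|,\qquad|y|\le\eta+M|x|+\lambda_u(m)|y'|.$$
By (3.1), it follows that
$$\begin{aligned}d(z',m^+)&=O\big(\eta+d(z,m)+|z'^u|\big),\\ |z^u|&\le(\lambda_u(m)+O(\delta))|z'^u|+O\big(\eta+d(z,m)\big).\end{aligned}\tag{4.1}$$

Let $\mathcal G$ consist of the sections $h$ over $B$ such that

* $h=0$ on $\{t\ge\sigma\}$;
* $h$ is $(\mu(m)-\theta)$-Lipschitz on each $B_m(r)$;
* $D_m(m,h)\le A\eta$ for each $m\in K$.

The constant $A$ is fixed in Section 4.4. We take $\delta_*$ so small that $A\eta\le\sigma_0$, so $A$ does not enter the estimates before then. The class $\mathcal G$ contains $0$, consists of tame sections, and is closed under uniform limits.

**Lemma 4.3.** *Let $h\in\mathcal G$. Over each $b$ with $t(b)<\rho$ there is exactly one pair $z\to z'$ with $z'\in\operatorname{Graph}h$. Write $z=(b,g(b))$ and $z'=(f(b),h(f(b)))$. On $B_m(\rho)$,*
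$$\operatorname{Lip}g\le\beta'(m)+O(\delta),\qquad\operatorname{Lip}f\le\lambda_{cs}(m)+O(\delta),$$
*and $|g(m)|+d(f(m),m^+)=O(\eta+|h(m^+)|)$. In particular, $g$ is tame.*

*Proof.* By Lemma 3.1(b), the graph of $h$ contains a graph $y'=k(x')$ over $\widehat X^{cs}_{m^+}(r/2)$, with $\operatorname{Lip}k\le\mu(m^+)\le\beta(m)$.

For $|x|<2\rho$, the map $x'\mapsto F_m(x,k(x'))$ is $(1-\theta)$-Lipschitz and moves $0$ by $O(|x|+\eta+|h(m^+)|)\ll r$. It therefore has a fixed point $x'(x)$ of that size. Put
$$\tilde k(x)=G_m\big(x,k(x'(x))\big).$$
By (B), $\operatorname{Lip}\tilde k\le\beta'(m)$ and $\operatorname{Lip}x'(\cdot)\le\lambda_{cs}(m)$. Lemma 3.1 converts $\tilde k$ and $x'(\cdot)$ into maps $g$ and $f$ on $B_m(\rho)$ with the stated bounds.

For uniqueness, take two pairs over the same $b\in B_m(\rho)$. By (4.1), both endpoints lie over $B_{m^+}(r)$, so $|\Delta y'|\le\beta(m)|\Delta x'|$. Then (B) and (3.1), with $d=0$, give $v=O(\delta)v$ for the starting points. So these coincide, and by (B) the endpoints coincide too. In particular, $g$ and $f$ do not depend on $m$. ∎

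Define $\Gamma h=\psi g$, extended by zero. Lemma 4.2 gives $|\Gamma h|=O(\sigma/J)<\sigma$.

The section $\Gamma h$ is $(\mu(m)-\theta)$-Lipschitz on $B_m(r)$, and hence tame. To see this, take $b_1,b_2\in B_m(r)$. Unless $\Gamma h$ vanishes at both, we may assume $d(b_1,m_1)<\sigma$ for some $m_1\in K$. If $b_2\in B_{m_1}(\rho)$, then Lemmas 4.2 and 4.3 and (A3) bound the difference quotient by $\beta'(m)+O(1/J)$. Otherwise the quotient is $O(\sigma/\rho)$.

### 4.3. The main inequality

**Lemma 4.4.** *Let $h\in\mathcal G$ and $z\to z'$, where $z$ is low and near $m$, and $z'$ is near $m^+$. Then*
$$D_m(\Psi z,\Gamma h)\le(1+O(1/J))\,\lambda(m)\,D_{m^+}(z',h).\tag{$\star$}$$

*Proof.* First we remove the cut-off. Let $w\in\operatorname{Graph}g$ over $B_m(\rho)$ satisfy $n_m(\Psi z,\Psi w)\ge0$. Lemma 4.1(a) gives $d(z,w)=O(D_m(\Psi z,\Gamma h))$. Lemma 4.2 gives $n_m(\Psi z,\Psi w)\le n_m(z,w)+O(1/J)\,d(z,w)$. Taking the supremum,
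$$(1-O(1/J))\,D_m(\Psi z,\Gamma h)\le D_m(z,g).\tag{4.2}$$

Now let $w\in\operatorname{Graph}g$ over $B_m(\rho)$ satisfy $n_m(z,w)\ge0$. It is near $m$ by Lemma 4.1(a). In linear coordinates write $z=(x,y)$ and $w=(x_1,\tilde k(x_1))$. Move $x_1$ along the segment towards $x$, and stop at the first point $x_2$ with
$$|x-x_2|\le a(m)|y-\tilde k(x_2)|.$$
This happens at $x$ at the latest. Either $x_2=x_1$, or equality holds at $x_2$. In the second case, $\operatorname{Lip}\tilde k\le\mu(m)$ gives
$$|y-\tilde k(x_1)|-\mu(m)|x-x_1|\le|y-\tilde k(x_2)|-\mu(m)|x-x_2|=(1-a(m)\mu(m))\,|y-\tilde k(x_2)|.$$
In both cases, (3.1) and Lemma 4.1(a) yield
$$n_m(z,w)\le|y-\tilde k(x_2)|+O(\delta)D_m(z,g).$$

Let $w'\in\operatorname{Graph}h$ be the successor of $(x_2,\tilde k(x_2))$. It is near $m^+$. Comparing $z'$ with $w'$, condition (A) gives
$$|y-\tilde k(x_2)|\le\lambda_u(m)|\Delta y'|,\qquad|\Delta x'|\le\alpha(m)|\Delta y'|.$$
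By the second inequality and (3.1),
$$D_{m^+}(z',h)\ge n_{m^+}(z',w')\ge\big(n_{m^+}(\alpha(m),1)-O(\delta)\big)|\Delta y'|.$$
Since $n_{m^+}(\alpha(m),1)\ge\theta$, taking the supremum over $w$ gives
$$D_m(z,g)\le(1+O(\delta))\lambda(m)D_{m^+}(z',h).$$
With (4.2), this is $(\star)$. ∎

### 4.4. Proof of Theorem I

By (S0), the factor in $(\star)$ is at most $1-\theta/2$, even after the loss from Lemma 4.1(b).

*The class is preserved.* Let $h\in\mathcal G$. The solution of (2.1) with $x=0$ and $y'=0$ is a pair $z\to z'$ within $O(\eta)$ of $m$ and $m^+$. By $(\star)$ and the Lipschitz continuity of $D$,
$$D_m(m,\Gamma h)\le(1-\theta/2)A\eta+O(\eta).$$
Fix $A$ so large that the right side is at most $A\eta$. Then $\Gamma\mathcal G\subset\mathcal G$.

*There is a fixed point.* For $h_1,h_2\in\mathcal G$, let
$$E(h_1,h_2)=\sup\{D_m(z,h_2):m\in K,\ z\in\operatorname{Graph}h_1,\ d(z,m)<\sigma\}.$$
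By Lemma 4.1(a), this is comparable to $\sup|h_1-h_2|$. If $z'\in\operatorname{Graph}h_1$ is near $m^+$, then $D_{m^+}(z',h_2)\le(1+O(\delta))E(h_1,h_2)$. Indeed, the left side vanishes if $t(z')\ge\sigma$, and otherwise Lemma 4.1(b) applies.

Apply $(\star)$ with $h=h_2$ to the pairs that Lemma 4.3 provides for $h_1$. We get
$$E(\Gamma h_1,\Gamma h_2)\le(1-\theta/2)E(h_1,h_2).$$
Hence $\Gamma^n0$ converges uniformly to some $h\in\mathcal G$ with $\Gamma h=h$. In particular, $|h|<\sigma$.

*Properties (2) and (3).* On $B_m(\varepsilon_0)$ we have $\psi=1$, so $h=g$. Also $d(f(b),m^+)=O(\sigma_0)<\sigma$ there. Lemma 4.3 now gives (2), and with (3.2) it gives (3).

*Property (1).* We have $z_j\to z_{j+1}$. Since $\lambda_u\le1-\theta$, taking the supremum over $j$ in (4.1) gives $|z_j^u|=O(\varepsilon_0)$. So $z_j$ is low, $z_{j+1}$ is near $m_j^+$, and $\Psi z_j=z_j$. By $(\star)$,
$$D_{m_j}(z_j,h)\le(1-\theta/2)D_{m_{j+1}}(z_{j+1},h).$$
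These numbers are bounded, so they all vanish. Finally, $|h(m)|\le A\eta$ shows that $K\subset W$ when $\eta=0$. ∎

## 5. Smoothness of the manifold: proof of Theorem II

### 5.1. A criterion for differentiability

Criteria of the following kind are known; compare [VZ89].

**Lemma 5.1.** *Let $k$ be a Lipschitz map between Banach spaces, defined near $x_0$. Suppose that*
$$k(x_1-x_2+x_3)-k(x_1)+k(x_2)-k(x_3)=o(|x_1-x_2|)\quad\text{as }x_1,x_2,x_3\to x_0.\tag{5.1}$$
*Then $k$ is strictly differentiable at $x_0$. That is, there is a bounded linear map $L$ with $k(x+e)-k(x)-Le=o(|e|)$ as $x\to x_0$ and $e\to0$.*

*Proof.* Fix $\gamma>0$, and take $x$ close to $x_0$ and $e$ small. Divide $[x,x+e]$ into $2^j$ equal segments. Use (5.1) to compare each with $[x_0,x_0+2^{-j}e]$, and add. This gives
$$|k(x+e)-k(x)-L_je|\le\gamma|e|,\qquad L_je=2^j\big(k(x_0+2^{-j}e)-k(x_0)\big).$$
Taking $x=x_0$ and replacing $e$ by $2^{-i}e$ shows that $(L_je)_j$ is Cauchy for every $e$. Its limit $Le$ satisfies the same inequality. The map $L$ is Lipschitz, and $L(e/2)=Le/2$. Applying the inequality to the three sides of a small triangle and rescaling shows that $L$ is additive. Hence $L$ is linear. ∎

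Every $C^1$ map satisfies (5.1). A map that is strictly differentiable at every point of an open set is $C^1$.

### 5.2. Proof of Theorem II

For three points near $m$, let $[z_1,z_2,z_3]$ be the point $z_1-z_2+z_3$ in linear coordinates. Changes of linear coordinates are affine, so this does not depend on $m$. For $w\in\operatorname{Graph}h$ near $m$, put
$$\omega_m(w)=\limsup\frac{D_m([w_1,w_2,w_3],h)}{d(w_1,w_2)},$$
where $w_1,w_2,w_3\in\operatorname{Graph}h$ tend to $w$ and $w_1\ne w_2$.

Since $D_m(\cdot,h)$ is Lipschitz and vanishes at $w_3$, we have $\omega_m=O(1)$. If $\omega_m(w)=0$, then by Lemma 4.1(a) the map $k$ that represents $h$ in linear coordinates satisfies (5.1) at $w$.

*Part (1).* By (A4), $\Psi$ is $C^1$ in linear coordinates. If $t(w)>\sigma$, then $\Psi$ fixes the $w_i$ and maps a neighborhood of $w$ into $\operatorname{Graph}h$. So $\omega_m(w)=0$, by (5.1) for $\Psi$.

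Now let $d(w,m)<2\sigma$. By Lemma 4.3, write $w_i=\Psi z_i$, where $z_i\to z_i'\in\operatorname{Graph}h$. The $z_i'$ tend to a point $w'$ near $m^+$. With $d=d(w_1,w_2)$, we have $d(z_1',z_2')\le(\lambda_{cs}(m)+O(\delta))d$.

Let $z\to z'$ be the solution of (2.1) with
$$x=x_1-x_2+x_3,\qquad y'=y_1'-y_2'+y_3'.$$
Property (5.1) for $F_m$, $G_m$ and $\Psi$ gives
$$z'=[z_1',z_2',z_3']+o(d),\qquad z=[z_1,z_2,z_3]+o(d),\qquad\Psi z=[w_1,w_2,w_3]+o(d).$$
The point $z$ tends to a point of $\operatorname{Graph}g$, so it is eventually low. Thus $(\star)$ and (S1) give
$$\omega_m(w)\le(1-\theta+O(1/J))\,\omega_{m^+}(w').\tag{5.2}$$

Let $\omega^*$ be the supremum of $\omega_m(w)$ over all $m,w$ with $d(w,m)<2\sigma$. If $t(w')>\sigma$, then $\omega_{m^+}(w')=0$. Otherwise $\omega_{m^+}(w')\le(1+O(\delta))\omega^*$, by Lemma 4.1(b). So (5.2) forces $\omega^*=0$.

By Lemmas 5.1 and 3.1, $h$ is $C^1$ on $\{t<2\sigma\}$. It vanishes on $\{t\ge\sigma\}$, so it is $C^1$ everywhere.

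*Part (2).* Take $w=m\in K$. Then $w'=m^+$, and $\Psi$ is the identity near $m$. So (5.2) holds without (A4), and $\omega_m(m)=0$ for all $m$. Hence $k$ is strictly differentiable at $0$.

To identify its derivative, put
$$\nu(m)=\limsup_{x\to0}D_m((x,0),h)/|x|=O(1).$$
Apply $(\star)$ to the solutions of (2.1) with $y'=0$. They satisfy $y=o(|x|)$ and $|x'|\le\lambda_{cs}(m)|x|$. Therefore $\nu(m)\le(1-\theta/2)\nu(m^+)$. So $\nu=0$, and the derivative of $k$ at $0$ vanishes. ∎

## 6. Invariant and trichotomy cases: proofs of the corollaries

*Proof of Corollary III.* Condition (S0) was used only in Section 4.4. Since $\eta=0$, the sections in $\mathcal G$ vanish on $K$. Lemma 4.3 gives $g(m)=0$ and $f(m)=m^+$, so $\Gamma\mathcal G\subset\mathcal G$.

Following [HPS77, §5], we use a weight: in the definition of $E$, divide by $t(z)$ and omit the points with $t(z)=0$. The result is finite because $|h_i|=O(t)$, and it is comparable to the complete metric $\sup|h_1-h_2|/t$.

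By Lemma 4.1(b), we may apply $(\star)$ at a point $m$ with $d(z,m)\le(1+1/J)t(z)$. Then
$$t(z')\le d(z',m^+)\le(\lambda_{cs}(m)+O(1/J))\,t(z).$$
So (S1) makes $\Gamma$ contract the weighted $E$. The proofs of Theorem I(2), (3) and Theorem II are unchanged.

For the orbits, take $\theta$ and $1/J$ so small that the factor in $(\star)$, including the change of base point, is at most $\lambda_u\vartheta+\zeta$. Iterate $(\star)$ and use $D_{m_j}(z_j,h)=O(t(z_j)+|z_j^u|)$. ∎

*Proof of Corollary IV.* Choose $\theta$ so that also $\mu\bar\mu\le1-\theta$. Over a point $p$ with $t(p)\ge\sigma$, both sections vanish. Over any other $p$, the map $z^s\mapsto\bar h(p,h(p,z^s))$ is a contraction of the closed $\sigma$-ball. So $W^c$ is a graph over $\Sigma$, and it is $C^1$ when $h$ and $\bar h$ are.

In $N_m(\varepsilon_0)$, Lemma 4.3 gives
$$|\Delta z^u|\le(\beta'(m)+O(\delta))\max\{\ell,|\Delta z^s|\},\qquad|\Delta z^s|\le(\bar\beta'(m)+O(\delta))\max\{\ell,|\Delta z^u|\}.$$
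The product of the two coefficients is less than $1$, and the slope bound follows.

Let $z\in W^c\cap N_m(\varepsilon_0)$. Its successor $z'\in W$ lies in $N_{m^+}(O(\varepsilon_0))$, where $\bar\psi=1$. For $H^{-1}$ we have $z'\to z\in\overline W$. Uniqueness in Lemma 4.3 gives $z'\in\operatorname{Graph}\bar g$, hence $z'\in\overline W$. Predecessors are treated symmetrically. ∎
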